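\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lema}[teo]{Lemma}
\newtheorem{coro}[teo]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cd}{c_{d,\alpha}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\fin}{\hfill$\Box$\medskip}
\newcommand{\step}[1]{\smallskip\noindent\textsf{#1}}

\begin{document}

\begin{center}
{\bf\Large Exact exponential propagation for Fisher-KPP equations\\[2pt] with nonlinear fractional diffusion}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We determine the large time behaviour of localized spreading solutions of $\partial_tu+(-\Delta)^\alpha u^m=f(u)$ in $\R^d$, for a Fisher-KPP reaction $f$, every $\alpha\in(0,1)$ and every $m>0$. They converge to a radial profile, uniformly in relative error, and this locates their level sets up to a factor $1+o(1)$. For $m>1$ the exponent of propagation is $f'(0)/(d+2\alpha)$, which closes a gap left open by Stan and V\'azquez. There are five regimes in all. At $m=d/(d+2\alpha)$ and $m=(d-2\alpha)/d$ the exponential law is corrected by the factors $t^{1/(2\alpha)}$ and $t^{-1/(2\alpha)}$, with explicit constants.
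\end{abstract}

\section{Introduction}

In the Fisher-KPP equation
\begin{equation}\label{lin}
\partial_tu+(-\Delta)^\alpha u=f(u),\qquad \lambda:=f'(0)>0,
\end{equation}
a localized population invades the whole of $\R^d$. For $\alpha=1$ it does so at the speed $2\sqrt\lambda$, see \cite{KPP,AW}. For $\alpha\in(0,1)$, Cabr\'e and Roquejoffre \cite{CR} proved that the invasion is exponential in time, with exponent $\lambda/(d+2\alpha)$. The level sets were then located up to a constant factor by Cabr\'e, Coulon and Roquejoffre \cite{CCR} in periodic media, and by Coulon and Yangari \cite{CY} for cooperative systems. Roquejoffre and Tarfulea \cite{RT} proved that the rescaled level sets of \eqref{lin} have a limiting radius. For linear convolution operators with algebraic tails, see the recent work of Hu \cite{Hu}.

Nonlinear diffusion can also produce exponential propagation. King and McCabe \cite{KM} discovered this by a formal analysis of $\partial_tu=\Delta u^m+u(1-u)$ with $m<1$, and rigorous results for local fast diffusion are given in \cite{AV,AG}. Stan and V\'azquez \cite{SV} combined the two mechanisms in the problem
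\begin{equation}\label{eq}
\left\{\begin{array}{rcll}
\partial_tu+(-\Delta)^\alpha u^m&=&f(u),& t>0,\ x\in\R^d,\\
u(0,x)&=&u_0(x),&x\in\R^d,
\end{array}\right.
\end{equation}
where $\alpha\in(0,1)$ and $m>0$. Set
\[
p=d+2\alpha,\qquad m_c=\frac{(d-2\alpha)_+}{d},\qquad m_1=\frac dp .
\]
For concave $f$ and $m>m_c$, they asked for which $\sigma$ one has $u\to1$ in $\{|x|\le e^{\sigma t}\}$, and for which $\sigma$ one has $u\to0$ in $\{|x|\ge e^{\sigma t}\}$. They showed that the threshold is $\lambda(1-m)/(2\alpha)$ if $m_c<m<m_1$, and $\lambda/p$ if $m_1<m\le1$. Three questions remained.
\begin{itemize}
\item For $m>1$ the exponent of propagation was not found. The results of \cite{SV} leave out
\[
\frac\lambda p\le\sigma\le\frac\lambda p\Big(1+\frac{2\alpha(m-1)}{d(m-1)+2\alpha}\Big).
\]
\item For $m_c<m<1$ the behaviour at the threshold is listed there as open. For $m=m_1$ the threshold is announced without proof.
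\item The range $m\le m_c$ was not treated.
\end{itemize}
We know of no later progress on these questions. In this paper we answer them by finding the exact asymptotics of spreading solutions for every $m>0$.

We write $\omega$ for the measure of the unit sphere, and
\[
\cL W(x):=(-\Delta)^\alpha W(x)=\cd\,\mathrm{p.v.}\!\int_{\R^d}\frac{W(x)-W(y)}{|x-y|^p}\,dy .
\]
For $0<\nu<d$ and $x\neq0$ one has the classical formula (see for instance \cite{V})
\begin{equation}\label{k}
\cL|x|^{-\nu}=-k(\nu)|x|^{-\nu-2\alpha},\qquad
k(\nu)=-4^\alpha\frac{\Gamma(\frac{\nu+2\alpha}2)\Gamma(\frac{d-\nu}2)}{\Gamma(\frac\nu2)\Gamma(\frac{d-\nu-2\alpha}2)} .
\end{equation}
Thus $k>0$ on $((d-2\alpha)_+,d)$. If $d>2\alpha$, then $k(d-2\alpha)=0$ and $k'(d-2\alpha)>0$. Let
\[
\jb x=(e^{2/\alpha}+|x|^2)^{1/2},\qquad \ell=\log\jb x,\qquad G(x)=\jb x^{-\gamma}\,\ell^{\,j\gamma/(2\alpha)},
\]
where $\gamma$ and $j$, together with a constant $A$, are given by the following table.
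\[
\renewcommand{\arraystretch}{1.55}
\begin{array}{c|c|c|l}
&\gamma&j&\\ \hline
m>m_1&d+2\alpha&0&A=\cd\int_0^\infty e^{-\lambda t}\int_{\R^d}u^m\,dx\,dt\\
m=m_1&d+2\alpha&1&\lambda A^{1-m}=(1-m)\,\omega\,\cd\\
m_c<m<m_1&2\alpha/(1-m)&0&\lambda A^{1-m}=k(\gamma m)\\
m=m_c&d&-1&\lambda A^{1-m}=\frac m{1-m}\,k'(d-2\alpha)\\
m<m_c&(d-2\alpha)/m&0&\text{no formula for $A$}
\end{array}
\]
The last two lines occur only if $d>2\alpha$. In all cases $G$ is radially decreasing and integrable. Our hypotheses are the following.
\begin{itemize}
\item[(H1)] $f$ is Lipschitz on $[0,1]$, $f(0)=f(1)=0$, and $f>0$ in $(0,1)$.
\item[(H2)] There are $\lambda,\delta,C_f>0$ such that $0\le\lambda s-f(s)\le C_fs^{1+\delta}$ on $[0,1]$.
\item[(H3)] $u_0$ is measurable, not a.e.\ zero, $0\le u_0\le1$, and $u_0=O(G)$ as $|x|\to\infty$.
\item[(H4)] If $m<m_c$, then at some time $u\ge a$ on a ball of radius $R$, where $a\in(0,\frac12]$ and $a^{1-m}R^{2\alpha}\ge\Lambda_0$.
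\end{itemize}
The constant $\Lambda_0=\Lambda_0(d,\alpha,m,f)$ is fixed in Lemma \ref{seed}. Hypothesis (H4) holds if $u_0\ge\frac12$ on a large ball, and by the theorem below it is equivalent to $u\to1$ locally uniformly. Such a condition is needed, because small solutions vanish in finite time when $m<m_c$ (see Section \ref{s2}). We do not study the solutions which fail to spread.

The limiting profile is the increasing bijection $\Phi:(0,\infty)\to(0,1)$ defined by
\[
\Phi^{-1}(\theta)=\theta\exp\int_0^\theta\Big(\frac\lambda{f(s)}-\frac1s\Big)ds .
\]
It solves $\lambda s\Phi'=f(\Phi)$, and $\Phi(s)/s$ is nonincreasing with limit $1$ at $0$. For $f(u)=\lambda u(1-u)$ it is $\Phi(s)=s/(1+s)$.

\begin{teo}\label{main}
Let $d\ge1$, $\alpha\in(0,1)$, $m>0$, and let $u$ be the solution of \eqref{eq}. Assume (H1) to (H4).
\begin{itemize}
\item[\textbf{a)}] There are $0<A_-\le A_+<\infty$ such that, as $t\to\infty$ and uniformly in $x\in\R^d$,
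\[
(1-o(1))\,\Phi\big(A_-e^{\lambda t}G(x)\big)\le u(t,x)\le(1+o(1))\,\Phi\big(A_+e^{\lambda t}G(x)\big).
\]
\item[\textbf{b)}] If $u_0=o(G)$ as $|x|\to\infty$, or if $m<m_c$, then $A_-=A_+=:A$, so that
\[
\lim_{t\to\infty}\Big\|\frac{u(t,\cdot)}{\Phi(Ae^{\lambda t}G)}-1\Big\|_{L^\infty(\R^d)}=0 .
\]
For $m\ge m_c$, the constant $A$ is the one in the table.
\end{itemize}
\end{teo}

\begin{coro}\label{cor}
\textbf{a)} In the setting of Theorem \ref{main} b), let $\theta,\eps\in(0,1)$ and
\[
R_\theta(t)=\Big(\frac A{\Phi^{-1}(\theta)}\Big)^{1/\gamma}\Big(\frac{\lambda t}\gamma\Big)^{j/(2\alpha)}e^{\lambda t/\gamma}.
\]
For large $t$, we have $u>\theta$ if $|x|\le(1-\eps)R_\theta(t)$, and $u<\theta$ if $|x|\ge(1+\eps)R_\theta(t)$. In the setting of Theorem \ref{main} a), this holds with $A_-$ in the first radius and $A_+$ in the second.

\textbf{b)} Let $m\ge m_c$. Assume (H1), (H3) and, instead of (H2), only that $f(s)\le\lambda s$ with $\lambda=f'(0)$. Then $u\to1$ uniformly in $\{|x|\le e^{\sigma t}\}$ if $\sigma<\lambda/\gamma$, and $u\to0$ uniformly in $\{|x|\ge e^{\sigma t}\}$ if $\sigma>\lambda/\gamma$.
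\end{coro}

Part b) of the corollary closes the gap for $m>1$ under the hypotheses of \cite{SV}. For $m_c\le m\le m_1$ and $u_0=o(G)$, the radius $R_\theta$ does not depend on $u_0$. If $d>2\alpha$, the exponent $\lambda/\gamma$ is largest at $m=m_c$ and tends to $0$ as $m\to0$.

The proof starts from the idea of \cite{CCR,CY}. One first finds the tail that the diffusion creates in finite time. One then compares $u$ with a dilating profile which has this tail. On such a profile the diffusion is an error that is integrable in time, and an ordinary differential equation for the parameters absorbs it. Here there is no heat kernel, so the tails are also obtained from barriers. To reach the exact constant, we start the subsolution at a late time, with a very small height but with the correct tail. For $m<m_c$ we add an improvement of oscillation, of the kind used by Silvestre \cite{S} in regularity theory.

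Several ingredients have precedents. For $m>m_c$, the powers in $G$, the constant $k(\gamma m)$ and the presence of a logarithm at $m_1$ appear in V\'azquez's study of Barenblatt solutions \cite{V}. For local fast diffusion, the logarithmic tail at $m_c$ appears in \cite{GPV}. For linear diffusion, tail coefficients at fixed time are used in \cite{RT}, and the analogue of the first line of the table is in \cite{Hu}.

Section \ref{s2} defines the solution and proves a localized comparison principle. Section \ref{s3} estimates the tail of $u$ from above and from below. Section \ref{s4} contains the large time subsolutions and the proof of Theorem \ref{main}.

\section{Existence and comparison principle}\label{s2}

We extend $f$ by $0$ on $[1,\infty)$ and call $L_f$ its Lipschitz constant. Inequalities involving $u$ hold for each $t$ and almost every $x$, and suprema, infima and limits in $x$ are essential ones. The letters $c,C$ denote positive constants, and $X\asymp Y$ means $cY\le X\le CY$.

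Let $\mathcal X=\{v\in L^1(\R^d):0\le v\le1\}$. By \cite{CP,PQRV}, for $g\in\mathcal X$ and $\tau>0$ the equation $v+\tau\cL v^m=g$ has a distributional solution $v=J_\tau g\in\mathcal X$, and $J_\tau$ is order preserving and nonexpansive in $L^1$. The implicit scheme
\begin{equation}\label{scheme}
u_i+\tau\cL u_i^m=u_{i-1}+\tau f(u_i)
\end{equation}
is solved by the fixed point of
\[
v\mapsto J_{\tau/(1+\tau L_f)}\Big(\frac{u_{i-1}+\tau(f(v)+L_fv)}{1+\tau L_f}\Big),
\]
which is an order preserving contraction of $\mathcal X$ if $\tau L_f<1$. By the Crandall-Liggett theorem \cite{CL}, the scheme converges in $L^1$ as $\tau\to0$, locally uniformly in time. The limit $u\in C([0,\infty);\mathcal X)$ is the mild solution of \eqref{eq}, which is also the notion used in \cite{SV}. It is a distributional solution, it has the semigroup property, and it is nondecreasing with respect to $u_0$ and $f$.

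Let $v$ be the solution with $f=0$ and the same datum. By \cite[Theorems 2.2 and 2.4]{PQRV}, $v$ is continuous and positive in $(0,\infty)\times\R^d$ if $m\ge m_c$, and vanishes in finite time if $m<m_c$. Since $u\ge v$,
\begin{equation}\label{pos}
\text{if $m\ge m_c$, then $u$ has a positive infimum on each compact subset of $(0,\infty)\times\R^d$.}
\end{equation}
The following remark explains (H4) and is not used later. For $m<1$, the change of time in \cite{SV} gives $u(t)\le e^{\lambda t}v(\int_0^te^{-(1-m)\lambda s}ds)$. The new time is bounded, and replacing $u_0$ by $\eps u_0$ multiplies the extinction time of $v$ by $\eps^{1-m}$. So for $m<m_c$ and $\eps$ small, $u$ vanishes in finite time.

Let $I=[t_0,t_1]$ and let $\Omega\subset\R^d$ be open. A \emph{barrier} is a function $V\ge0$ on $I\times\R^d$ such that $V$, $\partial_tV$, $\nabla V^m$ and $D^2V^m$ are bounded and continuous. If $\Omega$ is unbounded, we also require that $V+|\partial_tV|+|\cL V^m|$ be bounded by an integrable function of $x$. We set
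\[
\cN[V]=\partial_tV+\cL V^m-f(V).
\]

\begin{teo}\label{cp}
Let $V$ be a barrier, let $K$ be a compact set, possibly empty, disjoint from $\overline\Omega$, and let
\[
S(t,x)=\cd\int_K\frac{(u^m-V^m)(t,y)}{|x-y|^p}\,dy .
\]
Assume that $\cN[V]\ge S$ in $I\times\Omega$, that $V(t_0)\ge u(t_0)$ in $\Omega$, and that $V>u$ in $(t_0,t_1)\times(\Omega\cup K)^c$. Then $V\ge u$ in $I\times\Omega$. The same holds with these four inequalities reversed.
\end{teo}

\pf Choose a smooth $\chi$ with $0\le\chi\le1$, $\chi=1$ on $\Omega$ and $\chi=0$ near $K$. We take it compactly supported if $\Omega$ is bounded, and equal to $1$ near infinity otherwise. Then $\cL\chi\in L^1\cap L^\infty$, and $\cL\chi\ge0$ in $\Omega$.

Start \eqref{scheme} from $u(t_0)$. Let $V_i$ and $\cN_i$ be the values of $V$ and $\cN[V]$ at time $t_0+i\tau$. Put $w_i=u_i-V_i$ and $Z_i=(u_i^m-V_i^m)\mathbf 1_{K^c}$, and define $S_i$ like $S$ with $u_i,V_i$. In $K^c$,
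\begin{equation}\label{disc}
w_i-w_{i-1}+\tau\cL Z_i=\tau\big(f(u_i)-f(V_i)\big)+\tau(S_i-\cN_i)+\tau e_i ,
\end{equation}
where $\max_i\|\chi e_i\|_1\to0$ as $\tau\to0$. In particular $\chi\cL Z_i\in L^1$. For $\eps>0$ and $0\le\phi\in C_c^\infty(K^c)$, we have Kato's inequality
\[
\int(Z_i-\eps)^+\cL\phi\le\int_{\{Z_i>\eps\}}\phi\,\cL Z_i .
\]
It follows by mollification from $\cL F(Z)\le F'(Z)\cL Z$, valid for smooth convex $F$. We may take $\phi=\chi$. Indeed, if $\Omega$ is unbounded, then $\{Z_i>\eps\}$ has finite measure, and the usual cut-offs $\chi_n$ of $\chi$ satisfy $\cL\chi_n\to\cL\chi$ uniformly. We then let $\eps\to0$. Multiplying \eqref{disc} by $\chi\mathbf 1_{\{w_i>0\}}$ now gives
\[
\int\chi(w_i^+-w_{i-1}^+)+\tau\int Z_i^+\cL\chi\le\tau L_f\int\chi w_i^++\tau\int_{\{w_i>0\}}\chi(S_i-\cN_i)^++o(\tau).
\]
Sum over $i$ and let $\tau\to0$, using dominated convergence. The limit of $Z_i^+$ vanishes outside $\Omega$, so the second term has a nonnegative limit. The last integral disappears: in $\Omega$ because $S\le\cN[V]$, and outside $\Omega$ because $u<V$. Hence
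\[
\int\chi(u-V)^+(t)\le L_f\int_{t_0}^t\!\int\chi(u-V)^+ ,
\]
and Gronwall's lemma concludes. For the reversed statement, change the signs of $w_i$ and $Z_i$.\fin

Unless specified, $\Omega=\R^d$ and $K=\emptyset$. In $\Omega$, the difference $\cN[V]-S$ does not depend on the values of $V$ on $K$. So $V^m$ may have an integrable singularity in the interior of $K$.

If $0\le\psi\in C_c^2$ and $\psi\not\equiv0$, then $\cL\psi$ is continuous, and negative where $\psi=0$. So $\{\cL\psi\ge0\}$ is a compact subset of $\{\psi>0\}$, and
\begin{equation}\label{bump}
\cL\psi\le C\psi^{1/m}.
\end{equation}
By the same argument, $C$ is uniform on compact families of such functions with a common support.

The next lemma says that on large balls $u$ follows the flow $\varphi_t$ of $q'=f(q)$.

\begin{lema}\label{ode}
For $q_0\in(0,1)$ and $T,\eps>0$ there is $r>0$ with the following property. If $u(t_0)\le q_0$ in a ball $B_r(x_0)$, then $u(t_0+t)\le\varphi_t(q_0)+\eps$ in $B_{r/2}(x_0)$ for $0\le t\le T$. If $u(t_0)\ge q_0$ in $B_r(x_0)$, then $u(t_0+t)\ge\varphi_t(q_0)-\eps$ on the same set.
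\end{lema}

\pf Take $t_0=0$ and $x_0=0$. Let $q'=f(q)\pm\eps'q$, $q(0)=q_0$, with $\eps'>0$ so small that $|q-\varphi_t(q_0)|\le\eps$ on $[0,T]$. Put $V=q(t)\psi(x/r)^{n(t)}$, where $n(t)=\frac3me^{2L_ft}$ and $\psi$ is smooth and equal to $1$ on $B_{1/2}$. Where $V>0$,
\[
\frac{\partial_tV}V=\frac{f(q)}q\pm\eps'+2L_f\log\frac Vq,\qquad
\Big|\frac{f(V)}V-\frac{f(q)}q\Big|\le2L_f\Big|\log\frac Vq\Big| .
\]
For the upper bound, take $\psi\ge1$, equal to $(2/q_0)^{m/3}$ outside $B_1$. Then $V\ge2$ outside $\Omega=B_r$, and $\cN[V]\ge\eps'q_0-Cr^{-2\alpha}$. For the lower bound, take $0\le\psi\le1$ supported in $B_1$. Then $\cN[V]\le(Cr^{-2\alpha}-\eps')V$ in $\R^d$, by \eqref{bump}. In both cases Theorem \ref{cp} applies for large $r$.\fin

\section{Bounds on the tail}\label{s3}

Set $z(t,x)=u(t,x)/(e^{\lambda t}G(x))$. The constants of Theorem \ref{main} will be
\begin{equation}\label{Apm}
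A_+=\lim_{n\to\infty}\ \sup_{t\ge n,\ |x|\ge n}z,\qquad
A_-=\lim_{n\to\infty}\ \inf_{t\ge n,\ e^{\lambda t}G(x)\le1/n}z .
\end{equation}
Clearly $A_-\le A_+$. We need two estimates of $\cL$. The first is the splitting used in \cite{BV,CY}.

\begin{lema}\label{split}
Let $W\ge0$ be locally integrable, $\varrho>0$ and $|x|\le\varrho$. Assume that $W\le N$ at $x$ and outside $B_\varrho$, and that $W$ is $C^2$ with $|D^2W|\le N\varrho^{-2}$ in $B_{\varrho/2}(x)$. Then
\[
|\cL W(x)|\le CN\varrho^{-2\alpha}+C\varrho^{-p}\int_{B_\varrho}W .
\]
\end{lema}

\pf By Taylor's formula, $B_{\varrho/2}(x)$ contributes at most $CN\varrho^{-2\alpha}$. Outside this ball, $W(x)$ and $W\mathbf 1_{B_\varrho^c}$ contribute at most the same amount, and $W\mathbf 1_{B_\varrho}$ gives the last term.\fin

The second estimate extends \eqref{k} to powers with a slowly varying factor.

\begin{lema}\label{slow}
Let $0<\nu\le d$, and let $h>0$ be $C^2$ on $[1/\alpha,\infty)$ with $|\ell h'|+|\ell^2h''|\le Nh$. If $\nu=d$, assume that $h$ is nondecreasing. Then $W=\jb x^{-\nu}h(\ell)$ satisfies, for large $|x|$,
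\[
-\frac{\jb x^{2\alpha}\cL W}{W}=
\begin{cases}
k(\nu)-k'(\nu)\,h'(\ell)/h(\ell)+O(\ell^{-2}),&\nu<d,\\[3pt]
\omega\,\cd\,h(\ell)^{-1}\int_{1/\alpha}^\ell h+O(1),&\nu=d.
\end{cases}
\]
All constants depend only on $d,\alpha,\nu,N$.
\end{lema}

\pf Let $r=|x|$ and $\hat x=x/r$. The value of $\cL g$ at $\hat x$ is controlled by the norm
\[
\|g\|_{C^2(B_{1/2}(\hat x))}+\int|g(y)|(1+|y|)^{-p}dy .
\]
With $\xi(y)=\log(\jb{ry}/\jb x)$, we have $W(ry)/W(x)=e^{-\nu\xi}h(\ell+\xi)/h(\ell)$. Also $|\xi|\le|\log|y||$ and $e^{-\nu\xi}\le C|y|^{-\nu}$. Both $\ell$ and $\ell+\xi$ exceed $1$, so their ratio and its inverse are at most $1+|\xi|$. Therefore
\[
\frac{h(\ell+\xi)}{h(\ell)}=1+\xi\,\frac{h'(\ell)}{h(\ell)}+O\big(\ell^{-2}(1+|\xi|)^{N+4}\big),
\]
and the first two $\xi$-derivatives of the remainder obey the same bound.

Let $\nu<d$. We have $\xi=\log|y|+O(1/r)$ for $|y|\ge r^{-1/2}$, and the ball $|y|\le r^{-1/2}$ contributes a negative power of $r$ to the norm. Hence, in this norm,
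\[
\frac{W(ry)}{W(x)}=|y|^{-\nu}+\frac{h'(\ell)}{h(\ell)}\,|y|^{-\nu}\log|y|+O(\ell^{-2}).
\]
The claim follows from \eqref{k} and its derivative with respect to $\nu$.

Let $\nu=d$. The restriction of $W(r\,\cdot)/W(x)$ to $\{|y|>1/2\}$ has bounded norm, so it contributes $O(1)$. In $B_{r/2}$ we use $|x-y|^{-p}=r^{-p}(1+O(|y|/r))$. Since $h$ is nondecreasing, polar coordinates give
\[
\int_{B_{r/2}}W=\omega\int_{1/\alpha}^\ell h+O(h(\ell)),\qquad \int_{B_{r/2}}W(y)\frac{|y|}r\,dy=O(h(\ell)),
\]
and the claim follows.\fin

Suppose that $m_c\le m\le m_1$, and set $\beta=1/(1-m)$. Then $G=(\ell^j\jb x^{-2\alpha})^\beta$. Let $Q(\ell)>0$ satisfy $|\ell Q'|\le\eps Q$ and $|\ell^2Q''|\le4Q$, with $0\le\eps\le\frac12$. We apply Lemma \ref{slow} with $\nu=\gamma m$ and $h=(\ell^jQ)^{\beta m}$. For $m=m_c$ we have $k(\nu)=0$ and $h'/h=-\beta m(1+O(\eps))/\ell$. For $m=m_1$ we have $(\ell h)'=\beta(1+m\ell Q'/Q)h$, whence $\int_{1/\alpha}^\ell h=\beta^{-1}\ell h(\ell)(1+O(\eps+1/\ell))$. In all three cases, with $A$ as in the table,
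\begin{equation}\label{Q}
-\cL\big((Q^\beta G)^m\big)=\lambda\,Q^{\beta-1}G\,\big(A^{1-m}+O(\eps+1/\ell)\big)
\end{equation}
for large $|x|$, uniformly in $Q$. For $\eps>0$, the error is thus at most $C_1\eps$ when $|x|>\rho(\eps)$, with $C_1$ independent of $\eps$.

\subsection{Upper bound}

\begin{lema}\label{up}
There is $C_0\ge1$ such that $u\le C_0e^{\lambda t}G$ for all $t\ge0$. If $m>m_1$, then $A<\infty$. If $m\ge m_c$ and $u_0=o(G)$, then $A_+\le A$.
\end{lema}

\pf \textsf{Step 1: $m<m_c$.} Here $G^m=\jb x^{-(d-2\alpha)}$, and $\cL G^m=C\jb x^{-p}>0$, see \cite{Lieb}. So $\cN[C_0e^{\lambda t}G]\ge0$, and Theorem \ref{cp} applies.

\step{Step 2: $m_c\le m\le m_1$.} Fix $\eps\in(0,\frac12)$ and $q_0>0$ with $q_0^\beta>\limsup_{|x|\to\infty}u_0/G$. Let $V=Q^\beta G$, where
\[
Q=(A^{1-m}+C_1\eps)(e^{\lambda t/\beta}-1)+e^{\lambda t/\beta}(q_0+n\ell^{-\eps}).
\]
By \eqref{Q} and $f(V)\le\lambda V$, in $\Omega=\{|x|>\rho(\eps)\}$ we have
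\[
\cN[V]\ge Q^{\beta-1}G\big(\beta\partial_tQ-\lambda Q-\lambda(A^{1-m}+C_1\eps)\big)=0 .
\]
The set $\Omega$ does not depend on $n$. For $n$ large, $V>1$ outside $\Omega$ and $V(0)\ge u_0$. Therefore $z\le(A^{1-m}+C_1\eps+q_0+n\ell^{-\eps})^\beta$. This proves both claims, since $q_0$ is arbitrarily small if $u_0=o(G)$.

\step{Step 3: $m>m_1$, rough bound.} Let $w$ be smooth and radially nonincreasing, with $w=|y|^{-p}$ for $|y|\ge1$. As $pm>d$, the function $w^m$ is integrable, and Lemma \ref{split} gives $|\cL w^m|\le Cw$. Put
\[
V=a(t)\,w(x/R(t)),\qquad a=2-e^{-2\alpha\lambda t/p},\qquad R=R_0e^{\lambda t/p}.
\]
The dilation contributes $\lambda V$ to $\partial_tV$ where $|x|\ge R$. Where $|x|\le R$, its contribution is nonnegative and $f(V)=0$. Hence $\cN[V]\ge(a'-CR^{-2\alpha})w\ge0$ and $V(0)\ge u_0$, if $R_0$ is large. So $u\le V\le C_0e^{\lambda t}G$. It also follows that $M(t):=\int u^m(t,x)\,dx$ is continuous and bounded by $Ce^{\lambda dt/p}$. Thus $A<\infty$.

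\step{Step 4: $m>m_1$, sharp bound.} Fix $\eps\in(0,\frac14)$. For large $r$, let
\begin{equation}\label{ann}
\Omega=\{\,||x|-r|<\eps r\},\qquad K=\overline B_{\eps r}.
\end{equation}
Then $(1-2\eps)r\le|x-y|\le(1+2\eps)r$ for $x\in\Omega$ and $y\in K$. Let $\psi\ge1$ be smooth, equal to $1$ for $||y|-1|\le\eps/2$ and to $2C_0\eps^{-p-1}$ for $||y|-1|\ge\eps$. Define $t_r$ by $Ae^{\lambda t_r}=r^p$, and on $[0,t_r]$ set
\[
V=e^{\lambda t}r^{-p}q(t)\psi(x/r),\qquad q(t)=\eps+\frac{\eps t}{t_r}+\frac{\cd}{(1-2\eps)^p}\int_0^te^{-\lambda s}M(s)\,ds .
\]
By Step 3, $V>u$ outside $\Omega\cup K$. Since $u_0=o(G)$, we have $V(0)\ge u_0$ in $\Omega$ for large $r$. Moreover $S\le\cd M(t)((1-2\eps)r)^{-p}$, so in $\Omega$
\[
\cN[V]-S\ge e^{\lambda t}r^{-p}\Big(\frac\eps{t_r}-C_\eps(e^{\lambda t}r^{-p})^{m-1}r^{-2\alpha}\Big).
\]
The last term in the bracket is $O(r^{-\min(2\alpha,\,pm-d)})$, while $t_r=O(\log r)$. So Theorem \ref{cp} applies for large $r$, and
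\[
u(t,x)\le\big(2\eps+(1-2\eps)^{-p}A\big)e^{\lambda t}r^{-p}\qquad\text{for }||x|-r|\le\eps r/2,\quad t\le t_r .
\]
For $t\ge t_r$ this is also true, because $u\le1$. Letting $r\to\infty$ and then $\eps\to0$ gives $A_+\le A$.\fin

\subsection{Lower bound}

From below we only need information at finite times.

\begin{lema}\label{low}
If $m\ge m_c$, then $\displaystyle\liminf_{T\to\infty}\,\liminf_{|x|\to\infty}z(T,x)\ge A$.
\end{lema}

\pf Fix $T>1$ and a small $\eps>0$.

\step{Step 1: $m_c\le m\le m_1$.} On $[\eps,T]$ let $V=Q^\beta G$, where
\[
Q=\frac{q(t)}{1+n\ell^{-\eps}},\qquad \beta q'=(\lambda-\eps)q+\lambda(A^{1-m}-C_1\eps),\qquad q(\eps)=0 .
\]
As $n\to\infty$, $V\to0$ uniformly in $[\eps,T]\times\R^d$. So for $n$ large we have $f(V)\ge(\lambda-\eps)V$ and, by \eqref{pos}, $V<u$ for $|x|\le\rho(\eps)$. By \eqref{Q}, $\cN[V]\le0$ in $\Omega=\{|x|>\rho(\eps)\}$. Hence $u(T)\ge V(T)$. Letting $|x|\to\infty$ and then $\eps\to0$, we get
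\[
\liminf_{|x|\to\infty}z(T,x)\ge A(1-e^{-\lambda T/\beta})^\beta .
\]

\step{Step 2: $m>m_1$.} We use the sets \eqref{ann}. Let $\psi$ be smooth, with $0\le\psi\le1$, supported in $||y|-1|<\eps$ and equal to $1$ for $||y|-1|\le\eps/2$. On $[0,T]$ set
\[
V=r^{-p}q(t)\psi(x/r)^{1/m},\qquad q'=(\lambda-\eps)q+\frac{\cd M(t)}{(1+3\eps)^p},\qquad q(0)=0 .
\]
Outside $\Omega$ we have $V=0<u$ for $t>0$. Also $|\cL V^m|\le Cr^{-pm-2\alpha}=o(r^{-p})$. So, as $r\to\infty$ and uniformly in $[0,T]\times\Omega$,
\[
r^p\cN[V]\le\frac{\cd M(t)}{(1+3\eps)^p}+o(1),\qquad r^pS\ge\frac{\cd M(t)}{(1+2\eps)^p}-o(1).
\]
The function $M$ is continuous and positive on $[0,T]$, so $u\ge V$ for large $r$. Letting $r\to\infty$ and then $\eps\to0$, we get $\liminf_{|x|\to\infty}z(T,x)\ge\cd\int_0^Te^{-\lambda t}M(t)\,dt$.\fin

\section{Proof of Theorem \ref{main}}\label{s4}

We decrease $\delta$ so that $\gamma\delta<2\alpha$. The barriers of \cite{CY} are built on the function $s(1+s^\delta)^{-1/\delta}$. We use a variant which is constant for large $s$. Let $\vartheta$ be smooth and nondecreasing on $(0,\infty)$, with $\vartheta(s)=s^\delta$ for $s\le\frac12$ and $\vartheta(s)=1$ for $s\ge1$. Set
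\[
\Theta(s)=s\exp\Big(-\int_0^s\vartheta(s')\frac{ds'}{s'}\Big),\qquad E(s)=s^m-\Theta(s)^m\ge0 .
\]
Then $\Theta(s)\sim s$ at $0$, $\Theta$ is constant on $[1,\infty)$, and for all $s>0$ and $i=0,1,2$,
\begin{equation}\label{Th}
s\Theta'=(1-\vartheta)\Theta,\qquad c\min(1,s)\le\Theta\le\min(1,s),\qquad |s^iE^{(i)}(s)|\le Cs^{m+\delta}.
\end{equation}
Since $\Theta^\delta\le C\vartheta$, (H2) provides $a_*\in(0,\frac12]$ such that
\begin{equation}\label{react}
f(V)\ge\lambda(1-\vartheta(s))V\qquad\text{whenever }0\le V\le a_*\Theta(s).
\end{equation}
Besides estimating $A_-$, we shall prove that for some $c_*\in(0,1)$,
\begin{equation}\label{rough}
u(t,x)\ge c_*\min\big(1,e^{\lambda t}G(x)\big)\qquad\text{for large $t$ and }x\in\R^d .
\end{equation}

\subsection{The case $m\ge m_c$}

Let $\kappa=2\alpha/\gamma$. Then $\kappa\ge1-m$, with equality if $m\le m_1$.

\begin{lema}\label{key}
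There are $D>0$ and $b_0>1$ such that, for $b\ge b_0$,
\[
\cL\big(\Theta(bG)^m\big)\le Db^{-\kappa}\big(1+\vartheta(bG)\log b\big)\Theta(bG)\qquad\text{in }\R^d .
\]
\end{lema}

\pf We view $G$ as a function of the radius. Define $R\ge1$ by $bG(R)=1$, and let $W=\Theta(bG)^m$ and $\varrho=\max(R,|x|)$. Then $\Theta(bG(x))\asymp bG(\varrho)$. The function $W$ is radially nonincreasing and constant in $B_R$, and $|D^2W|\le CW(x)\varrho^{-2}$ in $B_{\varrho/2}(x)$. By Lemma \ref{split},
\begin{equation}\label{avg}
|\cL W(x)|\le C\varrho^{-p}\int_{B_\varrho}W .
\end{equation}
If $m>m_1$, then $R\asymp b^{1/p}$ and $\int W\le CR^d$. If $m_c<m\le m_1$, then $\int_{B_\varrho}W\le b^m\int_{B_\varrho}G^m\le Cb^m\varrho^pG(\varrho)$. In both cases the right side of \eqref{avg} is at most $Cb^{1-\kappa}G(\varrho)$, which suffices.

Let $m=m_c$. Then $\jb x^{-2\alpha}=G^{1-m}\ell$ and $\ell\le\log(1/G)$. For $|x|\le R$ we have $\vartheta(bG)=1$, and \eqref{avg} gives $|\cL W|\le CR^{-2\alpha}\le Cb^{-\kappa}\log b$. For $|x|\ge R$, put $s=bG(x)\le1$ and write $W=b^mG^m-E(bG)$. By \eqref{Q} with $Q=1$, we have $|\cL G^m|\le CG$. Since $\gamma(m+\delta)<d$, Lemma \ref{split} and \eqref{Th} give $|\cL E(bG)|\le C\jb x^{-2\alpha}s^{m+\delta}$. Thus
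\[
|\cL W|\le Cb^{m-1}s\,(1+\ell s^\delta).
\]
Finally $\ell s^\delta\le s^\delta\log(b/s)\le C(1+\vartheta(s)\log b)$.\fin

\begin{lema}\label{long}
If $m\ge m_c$, then $A_-\ge A$ and \eqref{rough} holds.
\end{lema}

\pf Fix $\eps\in(0,A/2)$. For $t\ge T$ we consider
\[
V=a(t)\,\Theta\Big(\frac{B(t)}{a(t)}G(x)\Big),\qquad a\le a_*,\quad B/a\ge b_0 .
\]
The parameter $a$ sets the height of $V$, and $B$ sets its tail. Write $\vartheta=\vartheta(BG/a)$. By \eqref{Th}, \eqref{react}, Lemma \ref{key} and $a^{m-1}\le a^{-\kappa}$,
\[
\frac{\cN[V]}V\le\vartheta\,\frac{a'}a+(1-\vartheta)\Big(\frac{B'}B-\lambda\Big)+DB^{-\kappa}\Big(1+\vartheta\log\frac Ba\Big).
\]
The right side vanishes if
\[
\frac{B'}B=\lambda-DB^{-\kappa},\qquad \frac{a'}a=-DB^{-\kappa}\Big(1+\log\frac Ba\Big).
\]
We take $B(T)=(A-\eps)e^{\lambda T}$, so that
\[
B(t)^\kappa=D/\lambda+\big(B(T)^\kappa-D/\lambda\big)e^{\kappa\lambda(t-T)} .
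\]
For $T$ large, $B$ is increasing and $(A-2\eps)e^{\lambda t}\le B\le Ae^{\lambda t}$. By Lemma \ref{low}, we may also assume that $u(T)\ge B(T)G$ outside some ball. By \eqref{pos}, we can choose $a(T)\le\min(a_*,B(T)/b_0)$ positive and smaller than the infimum of $u(T)$ on this ball. Then $V(T)\le\min(a(T),B(T)G)\le u(T)$.

The function $a$ decreases, so the two constraints persist. Moreover $y=\log(1/a)$ solves $y'=DB^{-\kappa}(1+\log B+y)$, a linear equation whose coefficients are integrable on $[T,\infty)$. Hence $\inf a>0$. Theorem \ref{cp} gives $u\ge V$ for $t\ge T$, which implies \eqref{rough}. Since $\Theta(s)\sim s$ at $0$, it also implies $A_-\ge A-2\eps$.\fin

\subsection{The case $m<m_c$}

Now $\gamma>d$ and $\nu:=\gamma m=d-2\alpha$, so that $\cL|y|^{-\nu}=0$ for $y\ne0$. Fix $0<\eta<\min(\gamma\delta,\gamma-d)$. For $\eps\in(0,1]$ set
\[
w(y)=\Theta(|y|^{-\gamma}),\qquad w_\eps=\big(w^m+\eps\jb y^{-\nu-\eta}\big)^{1/m}.
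\]
These functions are smooth, and
\begin{equation}\label{we}
w\le w_\eps\le(1+C_2\eps)w,\qquad -\frac{y\cdot\nabla w_\eps}{w_\eps}=\gamma\big(1-\vartheta(|y|^{-\gamma})\big)+O(\eps).
\end{equation}
Lemma \ref{split}, applied to $E(|y|^{-\gamma})$, gives $|\cL w^m|\le C\jb y^{-d-\gamma\delta}$. By Lemma \ref{slow} and $k(\nu+\eta)>0$, it follows that
\begin{equation}\label{Lwe}
\cL w_\eps^m\le C|y|^{-d-\gamma\delta}-c\,\eps|y|^{-d-\eta}\qquad\text{for }|y|\ge C .
\end{equation}
So $\cL w_\eps^m\le0$ for $|y|\ge C\eps^{-1/(\gamma\delta-\eta)}$. As $\cL w_\eps^m$ is bounded uniformly in $\eps$, we get
\begin{equation}\label{Lwe2}
\cL w_\eps^m\le C\eps^{-N}w_\eps\quad\text{in }\R^d,\qquad N=\gamma/(\gamma\delta-\eta).
\end{equation}

\begin{lema}\label{pers}
For every $\eps'\in(0,\frac12]$ there is $\Lambda(\eps')$, independent of $u$, with the following property. If $a_0\le a_*$, $a_0^{1-m}R_0^{2\alpha}\ge\Lambda(\eps')$ and $u(T,x)\ge a_0\min(1,|x/R_0|^{-\gamma})$, then
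\[
u(T+t,x)\ge(1-\eps')\,a_0\,\Theta\big(e^{\lambda t}|x/R_0|^{-\gamma}\big)\qquad\text{for all }t\ge0 .
\]
\end{lema}

\pf Let $V=a(t)\,w_{\eps(t)}(x/R(t))$, where
\[
R=R_0e^{\lambda t/\gamma},\qquad \eps=\eps_0(R/R_0)^{-\frac{2\alpha}{N+1}},\qquad a'=-D\eps a,\qquad a(0)=\frac{a_0}{1+C_2\eps_0}.
\]
Then $V\le a_0w(x/R)$, and in particular $V(0)\le u(T)$. Since $\eps(t)$ decreases, \eqref{react}, \eqref{we} and \eqref{Lwe2} give
\[
\frac{\cN[V]}V\le\eps\Big(-D+C_3+C_3\,a^{m-1}R_0^{-2\alpha}\eps_0^{-N-1}\Big),
\]
with $C_3$ independent of the parameters. Take $D=3C_3$. Next take $\eps_0$ so small that $a\ge(1-\eps')a_0$ for all $t$, and put $\Lambda(\eps')=\eps_0^{-N-1}$. Then $\cN[V]\le0$, and Theorem \ref{cp} concludes.\fin

\begin{lema}\label{seed}
If $\Lambda_0=\Lambda_0(d,\alpha,m,f)$ is large enough, then (H4) implies \eqref{rough}. In particular $A_->0$.
\end{lema}

\pf A translation only changes $c_*$, so we may assume that $u(t_0)\ge a$ in $B_R$. Let $\psi\in C_c^\infty(B_1)$, with $0\le\psi\le1$ and $\psi=1$ in $B_{1/2}$. We have $f(s)\ge cs$ on $[0,\frac12]$. By \eqref{bump}, the function $V=a\psi(x/R)^{1/m}$ satisfies $\cN[V]\le(C/\Lambda_0-c)V\le0$. Hence $u\ge a$ in $B_{R/2}$ for all $t\ge t_0$.

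By \eqref{Lwe} and $d+\eta<\gamma$, there are $Y,c_1>0$ such that $\cL w_1^m\le-c_1w_1$ for $|y|\ge Y$. Set $R_0=R/(2Y)$ and
\[
V=\big((1-m)c_1R_0^{-2\alpha}(t-t_0)\big)^{\frac1{1-m}}\,w_1(x/R_0).
\]
Then $\cN[V]\le0$ in $\Omega=\{|x|>R/2\}$. So $u\ge V$ up to the time $T$ at which $\max V=a/2$. This gives $u(T,x)\ge c_2a\min(1,|x/R_0|^{-\gamma})$, with $c_2\le a_*$ independent of $a$ and $R$. For $\Lambda_0$ large, Lemma \ref{pers} applies with $\eps'=\frac12$.\fin

\begin{lema}\label{mix}
If $m<m_c$, then $A_-=A_+$.
\end{lema}

\pf We know that $0<A_-\le A_+\le C_0$. Suppose that $A_+-A_-=4\Delta>0$. On a distant annulus, an average of $z$ must stay away from one of the two bounds. We show that the jumps from this annulus then improve that bound.

\step{Step 1: a dichotomy.} For large $r$, set
\[
\zeta(t)=e^{\lambda t}r^{-\gamma},\qquad \mu(t)=\zeta^{m-1}r^{-2\alpha}=r^{\gamma-d}e^{-(1-m)\lambda t},\qquad v(t,y)=u(t,ry)/\zeta(t).
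\]
Then $v\le C_0|y|^{-\gamma}$ and
\begin{equation}\label{v}
\partial_tv+\mu\,\cL v^m+g(\zeta v)v=0,\qquad g(s):=\lambda-f(s)/s\in[0,C_fs^\delta].
\end{equation}
Fix $0\le\phi\in C_c^\infty(\{1<|y|<2\})$ with $\int\phi|y|^{-\gamma}dy=1$, and let $J(t)=\int v\phi\,dy$. Since $|y|^{-\nu}|\cL\phi|$ is integrable, \eqref{v} gives
\[
-C_4\mu-C_4\zeta^\delta\le J'\le C_4\mu ,
\]
with $C_4$ independent of $r$. Fix $s_0\in(0,1]$ with $C_4s_0\le\Delta/2$. Define $T<T'$ and $s(t)$ by
\[
\int_T^\infty\mu=s_0,\qquad \zeta(T')^{1-m}=r^{-\alpha},\qquad s(t)=\int_T^t\mu .
\]
As $r\to\infty$, we have $T\to\infty$, $\zeta(T')\to0$, $s(T')\to s_0$ and $\int_T^{T'}\zeta^\delta\to0$. Comparing $J(T)$ with $A_-+2\Delta$, we see that for each large $r$ one of the following holds:
\[
(+)\quad J\ge A_-+\Delta\ \text{ on }I=[T,T'],\qquad\qquad(-)\quad J\le A_+-\Delta\ \text{ on }I=[T,\infty).
\]
Below, $\pm$ is the sign of the case at hand.

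\step{Step 2: the source.} Let $\eps>0$ be small. Put $A_1=A_--\eps$ in case $(+)$ and $A_1=A_++\eps$ in case $(-)$. By \eqref{Apm}, if $r$ is large, depending on $\eps$, then
\begin{equation}\label{side}
\pm(v-A_1|y|^{-\gamma})>0\qquad\text{for }t\in I,\ |y|\ge\eps .
\end{equation}
The integral of the left side against $\phi$ is at least $\Delta$. As $v$ is bounded on the support of $\phi$ and $m<1$, we get $\pm\int_{1<|y|<2}(v^m-A_1^m|y|^{-\nu})\ge c$. The integral of $|v^m-A_1^m|y|^{-\nu}|$ over $B_\eps$ is at most $C\eps^{2\alpha}$. Let $K=\overline B_2$ and $\Omega=\{|y|>3\}$. For $\eps$ small it follows that
\begin{equation}\label{source}
\pm\,\cd\int_K\frac{v^m(t,y')-A_1^m|y'|^{-\nu}}{|y-y'|^p}\,dy'\ge c_3|y|^{-p}\qquad\text{in }I\times\Omega,
\end{equation}
where $c_3>0$ does not depend on $\eps$ or $r$.

\step{Step 3: the barrier.} Let $\Psi\ge0$ be smooth, zero in $B_3$, and equal to $|y|^{-\nu}+|y|^{-\nu-\eta}$ for $|y|\ge4$. By \eqref{k}, $\cL\Psi\le C|y|^{-p}-c|y|^{-d-\eta}$ in $\Omega$. Fix an integer $n\ge2$ with $\gamma\ge(1-\frac1n)(d+\eta)+\frac pn$, and set
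\[
V=\big(A_1^m|y|^{-\nu}\pm\eta_0\,s(t)^n\Psi(y)\big)^{1/m}.
\]
For $\eta_0>0$ small we have $V\asymp|y|^{-\gamma}$. In $\Omega$,
\[
\pm(\partial_tV+\mu\cL V^m)\le\mu\eta_0\big(Cs^{n-1}|y|^{-\gamma}+C|y|^{-p}-c\,s^n|y|^{-d-\eta}\big).
\]
By the choice of $n$, $s^{n-1}|y|^{-\gamma}\le(s^n|y|^{-d-\eta})^{1-1/n}(|y|^{-p})^{1/n}$. Young's inequality then allows us to fix $\eta_0$, independently of $\eps$ and $r$, so that
\begin{equation}\label{barr}
\pm(\partial_tV+\mu\cL V^m)\le\mu c_3|y|^{-p}\qquad\text{in }I\times\Omega .
\end{equation}
We now apply Theorem \ref{cp} in the variables of \eqref{v}, where the source is multiplied by $\mu$. The initial ordering, and the strict ordering in $\{2<|y|\le3\}$, come from \eqref{side}.

\step{Step 4: case $(-)$.} By \eqref{source}, \eqref{barr} and $g\ge0$, we get $v\le V$ in $[T,\infty)\times\Omega$. Hence $A_+^m\le(A_++\eps)^m-\eta_0s_0^n$. This is false if $\eps$ was chosen small enough.

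\step{Step 5: case $(+)$.} Let $P(t)=\exp(-C\int_T^t\zeta^\delta)$, with $C$ such that $C_fV^\delta\le C$ in $\Omega$. Since $\partial_tV\ge0$ and $P\le P^m\le1$,
\[
\partial_t(PV)+\mu\cL(PV)^m+g(\zeta PV)PV\le P^m(\partial_tV+\mu\cL V^m)\le\mu c_3|y|^{-p}.
\]
Replacing $V$ by $PV$ only increases the source \eqref{source}. So $v\ge PV$ in $I\times\Omega$, and $P(T')\to1$ as $r\to\infty$. If $\eps$ was chosen small enough, there is therefore $A_2>A_-$, independent of $r$, such that for large $r$
\[
v(T',y)\ge A_2|y|^{-\gamma}\qquad\text{for }|y|\ge4 .
\]
By \eqref{rough}, $v(T',y)\ge c$ for $|y|\le4$. Fix $Y\ge4$ with $A_2Y^{-\gamma}\le c$, and put $R_0=Yr$ and $a_0=A_2Y^{-\gamma}\zeta(T')$. Then $u(T',x)\ge a_0\min(1,|x/R_0|^{-\gamma})$. As $r\to\infty$, we have $a_0\to0$ and $a_0^{1-m}R_0^{2\alpha}\asymp r^\alpha\to\infty$. Choose $\eps'$ with $(1-\eps')A_2>A_-$. For large $r$, Lemma \ref{pers} gives $A_-\ge(1-\eps')A_2$, a contradiction.\fin

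\subsection{Conclusion}

By Lemmas \ref{up}, \ref{long}, \ref{seed} and \ref{mix}, we have \eqref{rough} and $0<A_-\le A_+<\infty$. Under the hypotheses of b), they also give $A_-=A_+$, with the value in the table if $m\ge m_c$. It remains to prove the inequalities in a).

Write $s(t,x)=e^{\lambda t}G(x)$ and fix a small $\eps>0$. By \eqref{Apm} and $\Phi(s)\sim s$, there is $s_0>0$ such that, for large $t$,
\begin{equation}\label{edge}
\Phi((1-\eps)A_-s)\le u\le\Phi((1+\eps)A_+s)\qquad\text{where }s\le2s_0 .
\end{equation}
Choose $T_1$ with $\varphi_{T_1}(c_*)\ge1-\eps$, and $s_1\ge\max(s_0,2e^{\lambda T_1})$ with $\Phi(A_-s_1)\ge1-\eps$. We shall use that, for fixed $r$, $G(x)/G(x_0)\to1$ uniformly in $B_r(x_0)$ as $|x_0|\to\infty$.

Suppose that $s=s(t,x_0)\in[s_0,s_1]$. Then $\tau=\lambda^{-1}\log(s/s_0)$ is bounded. For any fixed $r$ and large $t$, \eqref{edge} gives
\[
\Phi((1-2\eps)A_-s_0)\le u(t-\tau,\cdot)\le\Phi((1+2\eps)A_+s_0)\qquad\text{in }B_r(x_0).
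\]
We have $\varphi_\tau(\Phi(s'))=\Phi(e^{\lambda\tau}s')$. Taking $r$ from Lemma \ref{ode}, with error $\eps\Phi(A_-s_0)$, we obtain
\[
\Phi((1-2\eps)A_-s)-\eps\Phi(A_-s)\le u(t,\cdot)\le\Phi((1+2\eps)A_+s)+\eps\Phi(A_+s)\qquad\text{in }B_{r/2}(x_0).
\]

Suppose that $s(t,x_0)\ge s_1$. For fixed $r$ and large $t$, we have $s(t-T_1,\cdot)\ge1$ in $B_r(x_0)$, so $u(t-T_1,\cdot)\ge c_*$ there. Lemma \ref{ode} gives $1-2\eps\le u(t,\cdot)\le1$ near $x_0$, while $1-\eps\le\Phi(A_\pm s(t,x_0))\le1$.

Since $\Phi$ is increasing and $\Phi(s)/s$ is nonincreasing, the three regions together give
\[
(1-4\eps)\Phi(A_-s)\le u\le(1+4\eps)\Phi(A_+s)\qquad\text{in }\R^d
\]
for large $t$. This proves Theorem \ref{main}.\fin

\noindent{\bf Proof of Corollary \ref{cor}.} For $\rho>0$ and $|x|=\rho R_\theta(t)$, we have $Ae^{\lambda t}G(x)\to\rho^{-\gamma}\Phi^{-1}(\theta)$ as $t\to\infty$. As $G$ is radially decreasing, a) follows from Theorem \ref{main}. For b), the reaction lies between $\min(f(s),(\lambda-\eps)s)$ and $\min(\lambda s,L_f(1-s))$. These two functions satisfy (H1) and (H2), with slopes $\lambda-\eps$ and $\lambda$ at the origin. We apply Theorem \ref{main} a) to both, use the monotonicity of $u$ with respect to $f$, and take $\eps$ small.\fin

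\end{document}
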